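# Optimal expected separable overapproximation for arbitrary samplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qu and Richtárik derived stepsizes for coordinate descent with an arbitrary sampling from an eigenvalue of its matrix of pairwise inclusion probabilities. We replace that eigenvalue by the best possible constant, given coordinate and global smoothness bounds. For every sampling, we characterize this constant exactly by a martingale problem, and up to logarithmic factors by an entropy formula. For negatively dependent samplings, we obtain closed-form stepsizes that are optimal within an absolute constant for each individual smooth convex function. They can exceed every stepsize obtainable from pairwise probabilities by a factor of order √n/log n. We also find, within an absolute constant, the best minibatch sampling for the complexity bound of accelerated coordinate descent.

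## 1. Setting and previous results

A *sampling* $\hat S$ is a random subset of $[n]$. Let $\xi=1_{\hat S}$, $p=\mathbb E\xi$ and $P=\mathbb E\xi\xi^\top$. We assume all $p_i>0$. We write $\circ$ for the entrywise product, $\|\cdot\|$ for the Euclidean norm, and
$$D_f(x;h)=f(x+h)-f(x)-\langle\nabla f(x),h\rangle .$$
The pair $(f,\hat S)$ satisfies the *expected separable overapproximation* $\mathrm{ESO}(v)$ if
$$\mathbb E\,D_f(x;h\circ\xi)\le\tfrac12\sum_i p_iv_ih_i^2\qquad\text{for all }x,h\in\mathbb R^n .$$
Coordinate descent then uses stepsizes $1/v_i$, so smaller $v$ is better.

**Quadratic majorants.** Qu and Richtárik [1] assume $D_f(x;h)\le\frac12\|Ah\|^2$. Let $J_j$ be the support of row $j$ of $A$, and let $\lambda'(\hat S)$ be the least $\lambda$ with $P\preceq\lambda\operatorname{Diag}(p)$. Their main theorem gives $\mathrm{ESO}(v)$ with
$$v_i=\sum_j\lambda'(J_j\cap\hat S)A_{ji}^2. \tag{1}$$
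It follows from their sufficient condition
$$P\circ M\preceq\operatorname{Diag}(p\circ v),\qquad M=A^\top A. \tag{2}$$
Csiba and Richtárik [2] and Hanzely and Richtárik [3] applied (2) to importance samplings. Condition (2) is exact when $f$ is the quadratic $\frac12x^\top Mx$.

**Partial separability.** Let $f$ have coordinate smoothness constants $L_i$ and be a sum of convex functions of the coordinate sets $J_j$, with $|J_j|\le\omega$. For the *$\tau$-nice* sampling, a uniformly random $\tau$-subset, Richtárik and Takáč [4] obtain
$$v_i=\Big(1+\frac{(\omega-1)(\tau-1)}{n-1}\Big)L_i .$$
For arbitrary samplings, Salzo and Villa [5] obtain $v_i=L_i\,\mathbb E[\max_j|J_j\cap\hat S|\mid i\in\hat S]$ and refinements of it. If $|\hat S|=\tau$ and one summand involves all coordinates, these formulas give only $\tau L_i$.

**Smoothed maxima.** Fercoq and Richtárik [6] treat smoothed maxima of sparse linear forms. For log-sum-exp functions with $m$ terms, their $\tau$-nice constant depends on $m$. It equals $\min\{\omega,\tau\}$ for large $m$, where $\omega$ is the sparsity; see [7, Theorem 1].

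**Choice of sampling.** The iteration bound for accelerated coordinate descent in [3] is proportional to $(\max_iv_i/p_i^2)^{1/2}$. That paper gives one sampling whose bound is within a factor $\sqrt n$ of a lower bound, and another whose bound is at most $O(\sqrt\tau)$ times that of the $\tau$-nice sampling.

## 2. New results

Let $\mathcal F(L,M)$ be the class of differentiable convex functions satisfying, for all $x,h,t,i$,
$$D_f(x;te_i)\le\tfrac12L_it^2,\qquad D_f(x;h)\le\tfrac12h^\top Mh .$$
For nonquadratic $f$, the constants $L_i$ can be much smaller than the diagonal of any quadratic majorant. Condition (2) cannot use this information.

For $\omega\ge1$, let $\beta(\hat S,\omega)$ be the **least** $\beta$ such that every $f\in\mathcal F(\mathbf 1,\omega I)$ satisfies $\mathrm{ESO}(\beta\mathbf 1)$. We describe it using three notions.

**Plans.** A *plan* is a finite martingale $Y$ in $\mathbb R^n$, on a finite filtered probability space, such that $Y_0=0$ and each increment $\Delta_t$ with $t$ odd has at most one nonzero entry. The initial σ-field need not be trivial. Write $Y_*$ for the final value and put
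$$d(Y)_i=\sum_{t\text{ odd}}\mathbb E\Delta_{t,i}^2,\qquad R(Y)=\sum_{t\text{ even}}\mathbb E\Delta_t\Delta_t^\top .$$
Let $\mu$ be the law of $\hat S$. Define $\mathcal C(\hat S)$ as the closure of the set of pairs $(Nd(Y),NR(Y))$, where $N>0$ and $Y$ is a plan admitting disjoint events $E_S$, $S\in\operatorname{supp}\mu$, with
$$N\,\mathbb P(E_S)=\mu(S),\qquad \mathbb E[Y_*\mid E_S]=1_S. \tag{3}$$

**Predictability.** Let $T=T(\hat S)\subseteq[n]$ be a function of $\hat S$ that is not almost surely empty. Let $\nu$ be its law conditioned on $T\ne\emptyset$. Put $H_*(T)=\mathbb P(T\ne\emptyset)(1+H(\nu))$, where $H$ is Shannon entropy with natural logarithms. Define the finite maximum
$$\gamma(\hat S,\omega)=\max_T\frac{\sum_i\mathbb P(i\in T\cap\hat S)^2/p_i}{H_*(T)+\mathbb E|T|/\omega}.$$
It is large when a small set with a short description captures much of $\hat S$.

**Classes of samplings.** For $q\in(0,1]^n$, call $\hat S$ *$q$-spread* if $\mathbb P(K\subseteq\hat S)\le\prod_{i\in K}q_i$ for all $K\subseteq[n]$. Call it *negatively dependent* if it is $p$-spread. This includes all negatively associated samplings, such as determinantal and volume sampling.

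Call $\hat S$ *standard* if $[n]$ is partitioned into independently sampled groups, each contributing either at most one element (with arbitrary probabilities) or a uniform subset of fixed size. Independent, $\tau$-nice, distributed, product and bucket samplings are standard.

**Theorem 1.** Let $\hat S$ be any sampling, and suppose $D_f\le\sum_jD_{f_j}$. Assume each $f_j$ depends only on the coordinates in $J_j$ and, as a function of those, belongs to $\mathcal F(L^j,\omega_j\operatorname{Diag}L^j)$, where $L^j>0$ and $\omega_j\ge1$. Then $\mathrm{ESO}(v)$ holds with
$$v_i=\sum_{j:\,i\in J_j}\beta(J_j\cap\hat S,\omega_j)\,L^j_i, \tag{4}$$
where $J_j\cap\hat S$ is viewed as a sampling of $J_j$. For every sampling and every $\omega\ge1$, the optimal constant satisfies the following.

**(a) Exact formula.**
$$\beta(\hat S,\omega)=\min_{(d,R)\in\mathcal C(\hat S)}\ \max_i\frac{d_i+\omega R_{ii}}{p_i}\ \le\ \min\{\lambda'(\hat S),\omega\}.$$

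**(b) Entropy formula.**
$$\tfrac12\gamma(\hat S,\omega)\le\beta(\hat S,\omega)\le145\log(22n)\log_2(16\omega)\,\gamma(\hat S,\omega).$$

**(c) Closed forms.** We have $\beta\le1+\omega\max_ip_i$ for standard samplings and $\beta\le8(1+\omega\max_ip_i)$ for negatively dependent samplings.

Take $f_j(x)=\frac12(Ax)_j^2$, $L^j_i=A_{ji}^2$ and $\omega_j=|J_j|$. Then (4) and (a) imply (1), so Theorem 1 contains the main theorem of [1]. Part (c) is a special case of the next result, which needs no sparsity or separability.

**Theorem 2.** Let $f\in\mathcal F(L,\operatorname{Diag}\Lambda)$.

1. For a standard sampling, $\mathrm{ESO}(v)$ holds with $v_i=L_i+p_i\Lambda_i$.
2. For a $q$-spread sampling, it holds with $v_i=8(q_iL_i+q_i^2\Lambda_i)/p_i$.

The gain over (1) and (2) can be polynomial, even after optimizing over all quadratic majorants.

**Theorem 3.** Let $\tau$ be a prime power and $n=\tau^2$. There are a function $f\in\mathcal F(\mathbf 1,\tau I)$ and a sampling $\hat S'$ with the same matrix $P$ as the $\tau$-nice sampling such that:

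- $f$ satisfies $\mathrm{ESO}(2\cdot\mathbf 1)$ for the $\tau$-nice sampling;
- every $v$ valid for $(f,\hat S')$ satisfies
$$\frac1n\sum_iv_i\ge\frac{(\tau-1)^2}{2\tau\log(\tau^2+\tau)}. \tag{5}$$

Hence any rule that is valid for all samplings and sees them only through $P$ returns a vector satisfying (5) for this $f$ and the $\tau$-nice sampling.

Theorem 2 is also nearly optimal for each individual function.

**Corollary 4.** Suppose a convex $f$ satisfies $\mathrm{ESO}(v)$ for *some* sampling with marginals $p$. Then it satisfies $\mathrm{ESO}(2v)$ for every standard sampling with marginals $p$, and $\mathrm{ESO}(16v)$ for every negatively dependent one. The constant 2 is sharp.

**Corollary 5.** Let $f$ be convex with least coordinate smoothness constants $L_i\in(0,\infty)$. Let $c_\tau$ be the infimum of $\max_iv_i/p_i^2$ over all samplings with $\mathbb E|\hat S|\le\tau$ and all valid $v$. Define
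$$\Theta=\min_{\Lambda:\ f\in\mathcal F(L,\operatorname{Diag}\Lambda)}\max\Big\{\|\Lambda\|_\infty,\frac{\|\Lambda\|_1}{\tau}\Big\},\qquad c_0=\max\Big\{\Theta,\Big(\frac1\tau\sum_i\sqrt{L_i}\Big)^2\Big\}.$$
Then $c_0\le c_\tau\le3c_0$. If $\Lambda$ attains $\Theta$, the upper bound is achieved by independent sampling with
$$p_i=\min\Big\{1,\sqrt{L_i/(3c_0)}+\Lambda_i/(3c_0)\Big\}.$$

This sampling optimizes the iteration bound of [3] over all samplings within a factor $\sqrt3$. That improves the guarantees of [3] even for quadratics, where computing $\Theta$ is a semidefinite program.

**Corollary 6.** Let $f(x)=\log\sum_{j=1}^m\exp((Ax+b)_j)$, where each row of $A$ has at most $\omega$ nonzero entries. Every standard sampling satisfies $\mathrm{ESO}(v)$ with $v_i=(1+\omega p_i)\max_jA_{ji}^2$.

This removes the dependence of the constant on $m$ in [6,7]. For the two data sets in [7], with $\tau=16$, the reported constants 15.1 and 3.2 become 7.08 and less than 1.003.

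**Scope.** We do not claim that the formulas in Theorem 1(a) and (b) can be evaluated efficiently in general. Nor do we claim that the logarithms in (b) or the constant 8 are sharp.

## 3. The exact formula

We prove a more general statement, allowing a full matrix $M$.

**Proposition 7.** Let $L>0$ and $M\succeq0$, and let $h$ have no zero entry. Then
$$\sup_{f\in\mathcal F(L,M),\,x}\mathbb E D_f(x;h\circ\xi)=\inf_{(d,R)\in\mathcal C(\hat S)}\tfrac12h^\top\big(\operatorname{Diag}(d\circ L)+R\circ M\big)h. \tag{6}$$

The extremal function below is a supremum over martingales. This construction follows the methods of Pisier [8] and Burkholder [9].

*Proof.* Define the cost of a plan by
$$c(Y)=\tfrac12\sum_iL_ih_i^2d(Y)_i+\tfrac12\sum_{t\text{ even}}\mathbb E\,(h\circ\Delta_t)^\top M(h\circ\Delta_t).$$
The right side of (6) is the infimum of $Nc(Y)$ subject to (3).

*Step 1: upper bound.* Fix $f$ and $x$, and put $g(z)=D_f(x;h\circ z)$. This function is convex and nonnegative, and $g(0)=0$. The martingale property cancels the linear terms, so
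$$\mathbb Eg(Y_*)=\sum_t\mathbb ED_g(Y_{t-1};\Delta_t)\le c(Y).$$
Here we use the coordinate bound for odd $t$ and the matrix bound for even $t$. By (3), Jensen's inequality and $g\ge0$,
$$\mathbb Eg(\xi)\le N\sum_S\mathbb E[g(Y_*)1_{E_S}]\le Nc(Y).$$

*Step 2: finite-dimensional duality.* For scalars $a_S$ and vectors $y_S$, indexed by $S\in\operatorname{supp}\mu$, let $V(a,y)\in[0,\infty]$ be the infimum of $Nc(Y)$ over weights $N>0$, plans $Y$ and disjoint, possibly empty, events with
$$N\mathbb P(E_S)=a_S,\qquad N\mathbb E[Y_*1_{E_S}]=y_S .$$
Two weighted plans can be mixed. Pad them with zero increments to the same length, choose plan $k$ at time zero with probability $N_k/(N_1+N_2)$, and use weight $N_1+N_2$. The quantities $a,y,Nd,NR$ then add. They also scale with $N$. Therefore $V$ is convex and positively homogeneous, and $\mathcal C(\hat S)$ is convex.

The function $V$ is finite whenever all $a_S>0$. Indeed, take $N=2\sum_Sa_S$ and a single even increment, with outcomes $(S,\pm)$ of probability $a_S/N$ and value $\pm y_S/a_S$. Let $E_S$ be the outcome $(S,+)$.

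Thus the point $a^0_S=\mu(S)$, $y^0_S=\mu(S)1_S$ is interior to the domain of $V$, and $V$ has a subgradient $(-b_S,u_S)_S$ there. By homogeneity,
$$V(a,y)\ge\sum_S\big(\langle u_S,y_S\rangle-b_Sa_S\big)\quad\text{for all }(a,y), \tag{7}$$
with equality at $(a^0,y^0)$. Put
$$\phi(z)=\max\Big\{0,\max_S\big(\langle u_S,z\rangle-b_S\big)\Big\}.$$
The equality case gives $\mathbb E\phi(\xi)\ge V(a^0,y^0)$, and $V(a^0,y^0)$ is the right side of (6).

Given any plan, take $N=1$. Let $E_S$ be the event that $\phi(Y_*)>0$ and $S$ is the first maximizer in a fixed ordering. Then (7) gives
$$\mathbb E\phi(Y_*)\le c(Y). \tag{8}$$

*Step 3: an extremal function.* Define
$$B(z)=\sup_{\text{plans }Y}\big[\mathbb E\phi(z+Y_*)-c(Y)\big].$$
The zero plan gives $B\ge\phi\ge0$, and then (8) gives $B(0)=0$. The functions in the supremum are convex and uniformly Lipschitz, so $B$ is finite, convex and Lipschitz.

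We may start a plan with the two increments $(0,\pm\Delta)$ or $(\pm te_i,0)$, using a fair sign, and continue with a plan that is nearly optimal at the point reached. This shows
$$B(z+\Delta)+B(z-\Delta)-2B(z)\le(h\circ\Delta)^\top M(h\circ\Delta),$$
$$B(z+te_i)+B(z-te_i)-2B(z)\le L_ih_i^2t^2 .$$
The first inequality forces the subgradient of $B$ to be unique at every point, so $B$ is differentiable.

Let $f(x)=B(x_1/h_1,\dots,x_n/h_n)$. A continuous midpoint-concave function is concave. Hence $f(x)-\frac12x^\top Mx$ is concave, and $f(x)-\frac12L_ix_i^2$ is concave in $x_i$. It follows that $f\in\mathcal F(L,M)$.

Finally, $f\ge0=f(0)$ implies $\nabla f(0)=0$. Therefore
$$\mathbb ED_f(0;h\circ\xi)=\mathbb EB(\xi)\ge\mathbb E\phi(\xi)\ge V(a^0,y^0).\qquad\square$$

**Condition (2) corresponds to one point of $\mathcal C(\hat S)$.** Using an independent coin, take a single even increment equal to $\xi$ with probability $\epsilon$, and to $-\epsilon\xi/(1-\epsilon)$ otherwise. With $N=1/\epsilon$, this gives the pair $(0,P/(1-\epsilon))$. Hence $(0,P)\in\mathcal C(\hat S)$, and this pair yields (2).

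*Proof of Theorem 1(a).* For $L,\Lambda>0$, put
$$\mathcal K=\{(d_iL_i+R_{ii}\Lambda_i)_i:(d,R)\in\mathcal C(\hat S)\}+\mathbb R^n_+ .$$
This set is convex. It is also closed: since $d\ge0$ and $R\succeq0$, bounded points of $\mathcal K$ come from bounded pairs $(d,R)$. We claim that
$$\text{every }f\in\mathcal F(L,\operatorname{Diag}\Lambda)\text{ satisfies }\mathrm{ESO}(v)\iff p\circ v\in\mathcal K .$$

Sufficiency follows from (6) and continuity in $h$. If $p\circ v\notin\mathcal K$, separation gives $w\ge0$ with
$$\langle w,p\circ v\rangle<\inf_{k\in\mathcal K}\langle w,k\rangle .$$
Since $\mathcal K\subseteq\mathbb R^n_+$, this remains true after adding a small positive number to every $w_i$. Then (6) with $h_i=\sqrt{w_i}$ gives a function violating $\mathrm{ESO}(v)$. This proves the claim. Taking $L=\mathbf 1$ and $\Lambda=\omega\mathbf 1$ gives the formula in (a).

The bound $\beta\le\omega$ is immediate. For $f\in\mathcal F(\mathbf 1,\omega I)$, write $h$ as a convex combination of the vectors $\pm\|h\|_1e_i$. This gives $D_f(x;h)\le\frac12\|h\|_1^2$. Hence
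$$2\,\mathbb ED_f(x;h\circ\xi)\le\sum_{i,k}P_{ik}|h_i||h_k|\le\lambda'(\hat S)\sum_ip_ih_i^2 .\qquad\square$$

*Proof of (4).* Rescale coordinate $i\in J_j$ by $(L_i^j)^{1/2}$. This commutes with sampling and puts $f_j$ in $\mathcal F(\mathbf 1,\omega_jI)$. Apply the definition of $\beta$ and sum over $j$. $\square$

## 4. The entropy formula

We prove Theorem 1(b), abbreviating the two constants to $\beta$ and $\gamma$.

### Lower bound

Fix $T$, with conditional law $\nu$, and put $r_i=\mathbb P(i\in T\cap\hat S)$. Define
$$\Gamma(z)=\log\sum_K\nu(K)\cosh\langle1_K,z\rangle,\qquad f(z)=\min_y\Big[\Gamma(z-y)+\frac\omega2\|y\|^2\Big].$$
The function $\Gamma$ is the cumulant generating function of a symmetric random vector in $[-1,1]^n$. Thus it is convex and nonnegative, $\Gamma(0)=0$, and $\partial_{ii}\Gamma\le1$.

Its Moreau envelope $f$ is convex with an $\omega$-Lipschitz gradient. Using the minimizer $y$ for $z$ also at $z\pm te_i$ gives
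$$f(z+te_i)+f(z-te_i)-2f(z)\le t^2 .$$
Hence $f\in\mathcal F(\mathbf 1,\omega I)$. Also $f\ge0=f(0)$, so $D_f(0;\cdot)=f$.

For $K\in\operatorname{supp}\nu$, we have $\Gamma(z)\ge\langle1_K,z\rangle-\log(2/\nu(K))$. Consequently,
$$f(z)\ge\langle1_K,z\rangle-\log\frac2{\nu(K)}-\frac{|K|}{2\omega}.$$
Apply this at $z=h\circ\xi$ with $K=T$, using $f\ge0$ when $T$ is empty. We obtain
$$\frac\beta2\sum_ip_ih_i^2\ge\sum_ih_ir_i-H_*(T)-\frac{\mathbb E|T|}{\omega}.$$
Choosing $h_i=r_i/(\beta p_i)$ gives
$$\sum_i r_i^2/p_i\le2\beta\big(H_*(T)+\mathbb E|T|/\omega\big).$$
Thus $\gamma\le2\beta$.

### Upper bound

Fix $f\in\mathcal F(\mathbf 1,\omega I)$, $x$ and $h$. Put $g=D_f(x;\cdot)$ and define the random quantities
$$U=\nabla g(h\circ\xi),\qquad G=\langle U,h\circ\xi\rangle-g(h\circ\xi)=\max_z\big[\langle U,z\rangle-g(z)\big].$$
Since $g(z)\le\frac\omega2\|z\|^2$, we have $\|U\|^2\le2\omega G$.

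Let $\mathcal E_i$ be the set of integer powers of 2 in the open interval $(|h_i|/6,\ 4\omega|h_i|/3)$. Then $|\mathcal E_i|\le b:=\log_2(16\omega)$. Put $\mathcal E=\bigcup_i\mathcal E_i$.

*Step 1: describe $U$ by greedy coordinate steps.* This adapts the use of online algorithms to bound covering numbers [10].

Start at $z=0$ and process the scales $\epsilon\in\mathcal E$ in decreasing order. While some $i$ has $|U_i-\partial_ig(z)|>\epsilon$, take the first such $i$ and add $\epsilon\operatorname{sign}(U_i-\partial_ig(z))e_i$ to $z$.

By coordinate smoothness, each move increases $\langle U,z\rangle-g(z)$ by at least $\epsilon^2/2$. This quantity starts at 0 and never exceeds $G$. If $N_\epsilon$ moves are made at scale $\epsilon$, then
$$\sum_\epsilon\epsilon^2N_\epsilon\le2G .$$
Let $z_\epsilon$ be the point reached at the end of scale $\epsilon$. Then $w_\epsilon=z_\epsilon/\epsilon$ lies in $\mathbb Z^n$, and
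$$\sum_\epsilon\epsilon^2\|w_\epsilon\|_1\le\sum_\epsilon\epsilon\sum_{\eta\ge\epsilon}\eta N_\eta\le2\sum_\eta\eta^2N_\eta\le4G. \tag{9}$$

Define $T_\epsilon=\{i:|\partial_ig(z_\epsilon)|>2\epsilon\}$, which is a function of $\hat S$. The stopping rule gives
$$\{i:|U_i|>3\epsilon\}\subseteq T_\epsilon\subseteq\{i:|U_i|>\epsilon\}.$$
In particular,
$$\sum_\epsilon\epsilon^2|T_\epsilon|\le\tfrac43\|U\|^2\le\tfrac83\omega G. \tag{10}$$

*Step 2: bound the entropy.* At most $(2n)^k$ integer vectors have $\ell_1$-norm $k$. Hence $\sum_{w\in\mathbb Z^n\setminus\{0\}}(4n)^{-\|w\|_1}\le1$.

The set $T_\epsilon$ is determined by $w_\epsilon$, and it is empty when $w_\epsilon=0$. Gibbs' inequality, applied conditionally on $T_\epsilon\ne\emptyset$, therefore gives
$$H_*(T_\epsilon)\le(1+\log 4n)\,\mathbb E\|w_\epsilon\|_1 .$$
Put $r_{\epsilon i}=\mathbb P(i\in T_\epsilon\cap\hat S)$. Scales with $T_\epsilon$ almost surely empty have $r_{\epsilon i}=0$ and can be ignored. The definition of $\gamma$, together with (9) and (10), gives
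$$\sum_{\epsilon,i}\frac{\epsilon^2r_{\epsilon i}^2}{p_i}\le\gamma\Big(4+4\log4n+\frac83\Big)\mathbb EG\le a\gamma\,\mathbb EG,\qquad a:=4\log(22n). \tag{11}$$

*Step 3: sum over scales.* For each $i$,
$$|h_iU_i|\le h_i^2+\frac{U_i^2}{4\omega}+6|h_i|\sum_{\epsilon\in\mathcal E_i}\epsilon\,1\{i\in T_\epsilon\}.$$
The first term suffices if $|U_i|\le|h_i|$, and the second suffices if $|U_i|>4\omega|h_i|$. Otherwise, the power of two with $3\epsilon<|U_i|\le6\epsilon$ lies in $\mathcal E_i$ and has $i\in T_\epsilon$.

Let $W=\sum_ip_ih_i^2$. Multiply the last display by $\xi_i$, sum over $i$ and take expectations. By Cauchy–Schwarz and (11),
$$\mathbb Eg(h\circ\xi)=\mathbb E\langle U,h\circ\xi\rangle-\mathbb EG\le W+6\sqrt{ab\gamma W\,\mathbb EG}-\tfrac12\mathbb EG\le(1+18ab\gamma)W .$$
Thus $\beta\le2+144\,b\log(22n)\gamma$.

The choice $T=\hat S\cap\{1\}$ shows that $\gamma\ge1/2$. Since $b\ge4$, we have $2\le b\log(22n)\gamma$, which completes the proof. $\square$

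## 5. Proof of Theorem 2

### Standard samplings

There are independent random vectors $Z_t\in\{0,e_1,\dots,e_n\}$, coupled with $\hat S$, such that $\mathbb E[\sum_tZ_t\mid\hat S]=\xi$.

For a group contributing at most one element, use the indicator vector of its contribution. For a group contributing a uniform $k$-subset, draw $k$ elements with replacement and complete the set of distinct draws uniformly to a $k$-subset. By symmetry, each element of that subset has conditional expected multiplicity one. This is Hoeffding's comparison of sampling with and without replacement [11].

For any fixed $y$, coordinate smoothness followed by convexity gives
$$\begin{aligned}\mathbb Ef(y+h\circ Z_t)&\le f(y)+\langle\nabla f(y),h\circ\mathbb EZ_t\rangle+\tfrac12\sum_iL_ih_i^2\,\mathbb EZ_{t,i}\\&\le f(y+h\circ\mathbb EZ_t)+\tfrac12\sum_iL_ih_i^2\,\mathbb EZ_{t,i}.\end{aligned}$$
Use Jensen's inequality to replace $\xi$ by $\sum_tZ_t$. Then replace the $Z_t$ by their means one at a time, conditioning on the others. Since $\sum_t\mathbb EZ_t=p$,
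$$\mathbb ED_f(x;h\circ\xi)\le D_f(x;p\circ h)+\tfrac12\sum_ip_iL_ih_i^2\le\tfrac12\sum_ip_i(L_i+p_i\Lambda_i)h_i^2 .\qquad\square$$

### Spread samplings

We use the thinning theorem of Fang and Wang [12], which builds on the kernel method of Li [13]. They state it for equal $q_i$. We repeat their proof for unequal parameters.

**Lemma 8.** Let $\hat S$ be $q$-spread. Form $X$ by keeping each element of $\hat S$ independently with probability $1/2$. Let the $\delta_i$ be independent Bernoulli variables with means $r_i=q_i/(1+q_i)$. Then $\mathbb EF(1_X)\le\mathbb EF(\delta)$ for every coordinatewise nondecreasing $F$.

*Proof.* By decomposing $F$ into level sets, we may assume it is $\{0,1\}$-valued. Write $X=\{i\in\hat S:\sigma_i=1\}$, where the $\sigma_i$ are independent fair signs and $\hat S,\sigma,\delta$ are independent. Put
$$Q=\prod_{i\in\hat S}\Big(1+\sigma_i\frac{\delta_i-r_i}{r_i}\Big).$$
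Then $\mathbb E_\delta Q=1$, and $Q=0$ unless $1_X\le\delta$. So $F(1_X)=1$ implies $\mathbb E_\delta[QF(\delta)]=1$. In all cases,
$$F(1_X)\le\big(\mathbb E_\delta[QF(\delta)]\big)^2 .$$

The variables $\chi_i=\sqrt{q_i}\,(\delta_i-r_i)/r_i$ have mean 0 and variance 1, so their products form an orthonormal basis. With $\hat F(K)=\mathbb E[F(\delta)\prod_{i\in K}\chi_i]$, expanding $Q$ gives
$$\mathbb E_\delta[QF(\delta)]=\sum_{K\subseteq\hat S}\hat F(K)\prod_{i\in K}\frac{\sigma_i}{\sqrt{q_i}}.$$
Square and average over $\sigma$ and $\hat S$. Spreadness and Parseval's identity give
$$\mathbb EF(1_X)\le\sum_K\hat F(K)^2\,\frac{\mathbb P(K\subseteq\hat S)}{\prod_{i\in K}q_i}\le\mathbb EF(\delta)^2=\mathbb EF(\delta).\qquad\square$$

Now put $g(z)=D_f(x;h\circ z)$. This function need not be monotone, so we pass to an envelope. Let $g^*$ be its convex conjugate, let $u_+$ denote the entrywise positive part, and set
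$$\phi(z)=\sup_{u\in\operatorname{dom}g^*}\big[\langle u_+,z\rangle-g^*(u)\big].$$
The function $\phi$ is convex and nondecreasing. For $z\ge0$, exchanging suprema gives $\phi(z)=\max_{0\le y\le z}g(y)$. In particular, $\phi$ is finite everywhere.

Since $\mathbb E[2\cdot1_X\mid\hat S]=\xi$, Jensen's inequality, Lemma 8 and convexity give
$$\mathbb Eg(\xi)\le\mathbb E\phi(2\cdot1_X)\le\mathbb E\phi(2\delta)\le\tfrac12\mathbb E\phi(4(\delta-r))+\tfrac12\phi(4r). \tag{12}$$
Global smoothness gives $\phi(4r)\le8\sum_i\Lambda_ih_i^2r_i^2$.

For the other term, we claim
$$\mathbb E\phi(4(\delta-r))\le\mathbb Eg(4(\delta-r)). \tag{13}$$
We follow the proof of the contraction principle [14], removing the positive parts one coordinate at a time. Condition on all $\delta_k$ with $k\ne i$, and collect their terms and $-g^*(u)$ in a function $\Psi(u)$. For $\psi(s)=s_+$ or $\psi(s)=s$,
$$\mathbb E\sup_u\big[4\psi(u_i)(\delta_i-r_i)+\Psi(u)\big]=\sup_{u,u'}\Phi_\psi(u,u'),$$
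where
$$\Phi_\psi(u,u')=4r_i(1-r_i)\big(\psi(u_i)-\psi(u_i')\big)+r_i\Psi(u)+(1-r_i)\Psi(u').$$
Write $\Phi_+$ and $\Phi_{\rm id}$ for the two choices of $\psi$. If $u_i\ge u_i'$, then $\Phi_+(u,u')\le\Phi_{\rm id}(u,u')$. Otherwise,
$$\Phi_+(u,u')\le\max\{\Psi(u),\Psi(u')\}=\max\{\Phi_{\rm id}(u,u),\Phi_{\rm id}(u',u')\}.$$
Thus removing a positive part cannot decrease the expectation. Removing all of them proves (13), since $g^{**}=g$.

Finally, add the independent centered coordinates of $4(\delta-r)$ one at a time. Coordinate smoothness gives
$$\mathbb Eg(4(\delta-r))\le8\sum_iL_ih_i^2r_i(1-r_i).$$
Substituting in (12) and using $r_i\le q_i$, we obtain
$$\mathbb Eg(\xi)\le4\sum_i(q_iL_i+q_i^2\Lambda_i)h_i^2 .$$
This proves Theorem 2, and with it Theorem 1(c). $\square$

## 6. Proofs of the remaining results

*Proof of Corollary 4.* Taking $h=te_i$ in $\mathrm{ESO}(v)$ gives $D_f(x;te_i)\le\frac12v_it^2$. Jensen's inequality gives $D_f(x;p\circ h)\le\frac12\sum_ip_iv_ih_i^2$. Therefore
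$$f\in\mathcal F\big(v,\operatorname{Diag}(v_1/p_1,\dots,v_n/p_n)\big). \tag{14}$$
Theorem 2 now gives $\mathrm{ESO}(2v)$ and $\mathrm{ESO}(16v)$.

For sharpness, take $f(x)=\frac12(\sum_ix_i)^2$. Sampling one uniform coordinate allows $v=\mathbf 1$. For independent sampling with $p_i=1/n$, the test vector $h=\mathbf 1$ forces the average of the $v_i$ to be at least $\mathbb E|\hat S|^2=2-1/n$. $\square$

*Proof of Corollary 5.* Suppose $\mathrm{ESO}(v)$ holds with $v_i\le cp_i^2$ and $\sum_ip_i\le\tau$. By (14), $L_i\le cp_i^2$, so $\sum_i\sqrt{L_i}\le\tau\sqrt c$. This part of the lower bound is the argument of [3]. Also by (14), $\Lambda=cp$ is feasible in the definition of $\Theta$, so $\Theta\le c$. Hence $c_0\le c_\tau$.

For the upper bound, put $c=3c_0$ and use the stated probabilities. Their sum is at most $(3^{-1/2}+3^{-1})\tau<\tau$. Theorem 2 gives $v_i=L_i+p_i\Lambda_i$. If $p_i<1$, then
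$$cp_i^2=p_i\sqrt{cL_i}+p_i\Lambda_i\ge L_i+p_i\Lambda_i=v_i .$$
If $p_i=1$, then $v_i\le2\Lambda_i\le2\Theta\le c$, because minimality of $L_i$ gives $L_i\le\Lambda_i$. $\square$

*Proof of Corollary 6.* The quantity $h^\top\nabla^2f(x)h$ is the variance of $(Ah)_j$ under a probability distribution on $j$. It is therefore at most $\max_j(Ah)_j^2$. With $L_i=\max_jA_{ji}^2$, Cauchy–Schwarz gives $f\in\mathcal F(L,\omega\operatorname{Diag}L)$. Apply Theorem 2. $\square$

*Proof of Theorem 3.* Identify $[n]$ with the affine plane $\mathbb F_\tau^2$, which has $m=\tau^2+\tau$ lines. Let $\hat S'$ be a uniformly random line. Each point is included with probability $1/\tau$. Each pair of distinct points is included with probability
$$\frac1m=\frac{\tau(\tau-1)}{n(n-1)} .$$
So $\hat S'$ has the same matrix $P$ as the $\tau$-nice sampling.

Let $f(x)=\log\sum_\ell\exp\langle1_\ell,x\rangle$, summing over all lines. Corollary 6 and its proof, with $\omega=\tau$, show that $f\in\mathcal F(\mathbf 1,\tau I)$ and that the $\tau$-nice sampling allows $v=2\cdot\mathbf 1$.

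We have $f(0)=\log m$, $\nabla f(0)=\mathbf 1/\tau$ and $f(s1_\ell)\ge s\tau$. Testing $\mathrm{ESO}(v)$ for $\hat S'$ at $x=0$ and $h=s\mathbf 1$ gives
$$s(\tau-1)-\log m\le\frac{s^2\tau}{2}\cdot\frac1n\sum_iv_i .$$
The choice $s=2\log m/(\tau-1)$ proves (5). $\square$

**Two remarks on sharpness.**

1. The separation in Theorem 3 is optimal up to the logarithm among samplings of fixed size $\tau$ with equal marginals. If one such sampling allows $v$, then (14) gives $f\in\mathcal F(v,(n/\tau)\operatorname{Diag}v)$. Every such sampling has $\lambda'=\tau$ by [1]. Theorem 1(a) then shows that each of them allows $\min\{\tau,n/\tau\}\,v\le\sqrt n\,v$.

2. For the $\tau$-nice sampling, with $n\ge2$ and $1\le\omega\le n$,
$$1+\frac{(\omega-1)(\tau-1)}{n-1}\le\beta(\hat S,\omega)\le1+\frac{\omega\tau}{n}.$$
The lower bound comes from $h=\mathbf 1$ and the quadratic with Hessian $(1-\theta)I+\theta\mathbf 1\mathbf 1^\top$, where $\theta=(\omega-1)/(n-1)$. The two sides differ by less than $(\omega+\tau)/n$. So, up to this additive term, the constant of [4] holds on all of $\mathcal F(L,\omega\operatorname{Diag}L)$, without partial separability.
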